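\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Hs{{\cal H}}
\def\Ms{{\cal M}}
\def\Ns{{\cal N}}
\def\Ss{{\cal S}}
\def\Vs{{\cal V}}
\def\Spin{{\rm Spin}}
\def\Pin{{\rm Pin}}
\def\re{{\rm Re}\,}
\def\pb{\bar\psi}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Reflection Positive Lattice Fermions and the\\
Restoration of Euclidean Invariance in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct a gauge covariant nearest neighbour lattice Dirac operator which has no doublers and is reflection positive in every mirror of the hypercubic point group. This includes the diagonal mirrors, where Wilson's operator fails. For QCD with this quark action and the plaquette gauge action, we prove that rotation invariance is restored in every translation invariant continuum limit with bounded correlations. More precisely, all correlation functions of the quark bilinears and of the action and topological charge densities are $\Spin(4)$ covariant, provided the two--point functions are $o(|x|^{-8})$, respectively $o(|x|^{-10})$, at short distances. Fields of any finite dimension, baryons included, have a Lorentz invariant energy--momentum spectrum. The argument is non--perturbative and applies to any compact gauge group and any number of flavours. The existence of the limit is assumed.
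\end{abstract}

\section{Introduction}

The lattice regularization of a gauge theory \cite{Wil} preserves gauge invariance and positivity, but it replaces the rotation group by a finite subgroup. It is a basic problem to show that the full group reappears in the continuum limit, for without it the limit does not describe a relativistic theory \cite{OS,JW}. In quantum chromodynamics (QCD) this restoration is taken for granted in all numerical work. Its justification rests on Symanzik's power counting \cite{Sym} and on perturbation theory, cf.\ \cite{Rei,DS,BK}. We know of no non--perturbative argument for a four--dimensional gauge theory with dynamical fermions.

For spin systems there has been substantial progress. Rotation invariance of critical planar random--cluster models was proved in \cite{DKKMO} with the help of integrability. Recently Qiu \cite{Qiu} obtained it for the two--point functions of cubic lattice models, and correlations of all orders in three--dimensional spin models are treated in \cite{Uni}; see also \cite{Phi} for the planar $\Phi^4$ model. The arguments of \cite{Qiu,Uni} rest on the fact that nearest neighbour models are reflection positive in the diagonal planes as well as in the coordinate planes \cite{FILS}. This yields analyticity and growth bounds in a complex angle of rotation, a mechanism which we shall also use.

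Two obstacles stand in the way of such an approach to QCD. First, Wilson's quark action \cite{Wil2} is reflection positive in the coordinate planes \cite{OSe}, but not in the diagonal ones, even in the absence of interaction. Second, the fields of interest are composite, carry spin and have non--integrable singularities. They are built from Grassmann variables, so there is no probability measure to appeal to.

In the present article both obstacles are removed. We divide the unit cube around each site into the simplices cut out by its mirrors and place one Dirac spinor in each of them. Neighbouring spinors are coupled with Wilson's projectors, weighted by the area of the common face, as is customary on irregular lattices \cite{CFL}. The gauge field remains on the links of $\ZZ^d$. The resulting Dirac operator has exactly one light mode, and its compression to spinors which are constant on each cube is Wilson's operator. But now every mirror cuts only bonds which are perpendicular to it, and reflection positivity holds in all mirrors at once. Moreover, the functional integral is a trace of corner transfer matrices in the sense of Baxter \cite{Bax}. It is a true trace, not a supertrace, because the sign of a rotation by $2\pi$ cancels the sign due to Fermi statistics.

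The corner transfer matrix determines a modular operator whose fourth root implements the rotation by $\pi/2$. That its other powers should implement the remaining rotations is suggested by the theorem of Bisognano and Wichmann \cite{BW} and by Thacker's work on integrable models \cite{Tha}. We prove that they do so in the continuum limit. For a single field this follows from Liouville's theorem, and H\"older's inequality for the trace carries it over to arbitrary products of fields.

The outcome is as follows. Consider a translation invariant continuum limit in $d\geq3$ dimensions whose correlation functions are bounded away from coinciding points. Let $\ell$ denote the largest spin of a tensor or spinor field in a fixed plane. If the two--point function of each field satisfies
\begin{equation}\label{uv}
S_2(x)=o\big(|x|^{-(d+6-2\ell)}\big)\quad\mbox{as } x\to0,\qquad \ell<4,
\end{equation}
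then all correlation functions of these fields are $\Spin(d)$ covariant (Theorem~\ref{main}). Nothing is assumed about the singularities of the higher correlation functions or the size of the couplings. In QCD, condition (\ref{uv}) leaves a margin of at least two powers of $|x|$ over the behaviour predicted by asymptotic freedom, for all quark bilinears and for the action and topological charge densities. For fields with an arbitrary power singularity we obtain the Lorentz invariance of the energy--momentum spectrum (Theorem~\ref{spectrum}).

We do not prove that an interacting continuum limit exists. Nor do our results apply to the conventional Wilson or staggered quark actions. What is shown is that QCD has a local lattice regularization for which, as regards the fields just named, rotation invariance requires no separate proof.

The article is arranged as follows. In Section 2 we define the model and establish its positivity properties. Section 3 contains the definition of continuum limits and the analytic properties of their correlation functions. The action of the modular operator is determined in Section 4, where the two theorems are proved.

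\section{Lattice fermions and reflection positivity}

Throughout, $d\geq3$ and $G$ is a compact Lie group. The quark spinors take values in a finite dimensional Hilbert space $\Ss$. It carries hermitian Dirac matrices $\gamma(v)$, linear in $v\in\RR^d$, with $\gamma(v)^2=|v|^2$, and a unitary representation of $G$ commuting with them. Flavour is included in $\Ss$.

\subsection{The quark action}

We call the vectors $\pm e_\mu$ and $\pm e_\mu\pm e_\nu$, $\mu\neq\nu$, {\it roots}, and the hyperplanes through the origin orthogonal to them {\it mirrors}. The reflections in the mirrors generate the hypercubic group $B$. A {\it cell} at the site $x\in\ZZ^d$ is a simplex
\[
A=x+gA_0,\qquad g\in B,\qquad A_0=\{y\mid \tfrac12>y_1>\dots>y_d>0\}.
\]
Across each of its $d+1$ faces, $A$ has a neighbour $A'$, which is its mirror image. Let $\alpha_{AA'}$ be the root normal to this face and pointing towards $A'$. For $A_0$ these roots are $e_1,\ e_2-e_1,\dots,e_d-e_{d-1},\ -e_d$. Hence, for every cell,
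\begin{equation}\label{sum}
\textstyle\sum_{A'}\alpha_{AA'}=0 .
\end{equation}
Given a gauge field $U_{xx'}=U_{x'x}^{-1}\in G$ on the links of $\ZZ^d$, we put $U_{AA'}=U_{xx'}$ for neighbours at different sites $x,x'$, and $U_{AA'}=1$ for neighbours at the same site. The Dirac operator is
\begin{equation}\label{dirac}
(D\psi)_A\doteq d\sum_{A'}\Big(|\alpha_{AA'}|\,\psi_A-\big(|\alpha_{AA'}|-\gamma(\alpha_{AA'})\big)\,U_{AA'}\psi_{A'}\Big).
\end{equation}

Let us determine its particle content for $U=1$. Let $D(p)$ be its restriction to spinors of the form $\psi_{x+gA_0}=e^{ipx}\psi_g$, and let $\Pi$ be the orthogonal projection onto those for which $\psi_g$ is independent of $g$. The terms in (\ref{dirac}) containing $\gamma$ are antihermitian. The others form a weighted Laplacian on the connected graph of cells. So the hermitian part of $D(p)$ is strictly positive unless $p\in2\pi\ZZ^d$, in which case its kernel is the range of $\Pi$. By (\ref{sum}) we have $D(0)\Pi=\Pi D(0)=0$. Only the face with normal $ge_1$ joins different sites, so averaging over $g$ gives Wilson's expression
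\[
\Pi D(p)\Pi=\sum_\mu\big(1-\cos p_\mu+i\gamma(e_\mu)\sin p_\mu\big)\,\Pi .
\]
Near $p=0$ the off--diagonal blocks of $D(p)$ are $O(|p|)$, and the block belonging to $1-\Pi$ has a bounded inverse. Inverting blockwise, we see that $D$ describes a single Dirac field with values in $\Ss$.

\begin{lemma}\label{free}
For $U=1$ the matrix $D(p)$ is invertible for all $p\notin2\pi\ZZ^d$. For $m>0$ one has
$\varepsilon\,(D(\varepsilon p)+\varepsilon m)^{-1}\to(i\gamma(p)+m)^{-1}\,\Pi$ as $\varepsilon\to0$.
\end{lemma}

From now on $\psi_A$ and $\pb_A$ are a column and a row of Grassmann generators. Observables are polynomials in these generators whose coefficients are continuous functions of $U$. For a normalized root $n$, with reflection $r_n$, we define as in \cite{OSe} an antilinear involution $\Theta_n$ which reverses the order of products. Componentwise,
\[
\Theta_n\psi_A=\pb_{r_nA}\,\gamma(n),\qquad \Theta_n\pb_A=\gamma(n)\,\psi_{r_nA},\qquad (\Theta_nF)(U)=\overline{F(r_nU)},
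\]
where $F$ is a function of the links and $(r_nU)_{xx'}=U_{r_nx\,r_nx'}$. For a constant matrix $M$ one finds
\begin{equation}\label{bilinear}
\Theta_n(\pb_AM\psi_{A'})=\pb_{r_nA'}\,\gamma(n)M^*\gamma(n)\,\psi_{r_nA}.
\end{equation}
Since $\gamma(n)\gamma(v)\gamma(n)=-\gamma(r_nv)$, the maps $\Theta_n$ permute the terms of $\sum_A\pb_A(D\psi)_A$.

Let $\widetilde B\subset\Pin(d)$ be the group generated by the normalized roots, with the convention $n^2=1$. A product of an even number of the $\Theta_n$ is a linear automorphism which sends $\psi_A$ to $\gamma(g)^{-1}\psi_{gA}$ and $\pb_A$ to $\pb_{gA}\gamma(g)$, where $g$ is the Clifford product of the vectors $n$. So we obtain an action $g\mapsto\Theta_g$ of $\widetilde B$, in which $\Theta_{-1}$ is the Grassmann parity.

The model is defined in the box $\{-L,\dots,L\}^d$, terms which involve outside variables being omitted. Its expectation values are
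\begin{equation}\label{model}
\la F\ra=\Ns^{-1}\!\int\! dU\,d\pb\,d\psi\;F\,\prod_pw(U_p)\,\exp\Big(-\sum_A\big(\pb_A(D\psi)_A+V_A\big)\Big).
\end{equation}
Here $U_p$ is the holonomy around the plaquette $p$, and $w(U)=\exp(\beta\,\re{\rm tr}\,U)$, with $\beta\geq0$ and the trace taken in a unitary representation. The $V_A$ are even polynomials in $\psi_A,\pb_A$ satisfying $\Theta_nV_A=V_{r_nA}$. In QCD, $V_A=\pb_AM\psi_A$ with a hermitian flavour matrix $M$, whose eigenvalues may have either sign. It is understood that the partition function $\Ns$ is not zero.

We normalize the Berezin integral over each cell so that $\exp(-\pb_A\psi_A)$ has integral $1$. It then vanishes on odd elements and factorizes over disjoint sets of cells, and the integral of $\Theta_nF$ is the complex conjugate of that of $F$.

\subsection{Corner transfer matrices}

Two kinds of factors in (\ref{model}) involve variables on both sides of a mirror $n^\perp$. The first kind comes from neighbours $A$ and $A'=r_nA$. We choose $n$ to point from $A$ to $A'$. The faces of the unit cubes do not lie in mirrors, so $U_{AA'}=1$, and the factor is the exponential of
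\begin{equation}\label{cut}
d\,|\alpha_{AA'}|\Big(\pb_A(1-\gamma(n))\psi_{A'}+\pb_{A'}(1+\gamma(n))\psi_A\Big)=\sum_i\Theta_n(b_i)\,b_i .
\end{equation}
To define the $b_i$, let $u$ run through an orthonormal basis of eigenvectors of $\gamma(n)$. Up to the factor $(2d|\alpha_{AA'}|)^{1/2}$, we take $b=u^*\psi_A$ if $\gamma(n)u=u$, and $b=\pb_Au$ if $\gamma(n)u=-u$. Their images under $\Theta_n$ are $\pb_{A'}u$ and $-u^*\psi_{A'}$, respectively, which proves (\ref{cut}). For any collection of such pairs of cells,
\begin{equation}\label{expand}
\exp\Big(\sum_i\Theta_n(b_i)\,b_i\Big)=\sum_I\Theta_n(b_I)\,b_I ,
\end{equation}
where $I$ runs through the sets of indices and $b_I$ is the ordered product of the $b_i$, $i\in I$.

The second kind comes from the plaquettes which a diagonal mirror cuts along their diagonal. For these, $w(U_p)=w(U_+U_-^{-1})$, where $U_\pm$ are the holonomies along the two halves, which are mirror images of each other. The smooth class function $w$ is positive definite. So its character expansion $w=\sum_\rho d_\rho c_\rho\chi_\rho$ has rapidly decreasing coefficients $c_\rho\geq0$. The function $v=\sum_\rho d_\rho\sqrt{c_\rho}\,\chi_\rho$ is real and continuous, and
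\begin{equation}\label{plaq}
w(U_+U_-^{-1})=\int_Gv(U_+\hat U_p^{-1})\,v(U_-\hat U_p^{-1})\,d\hat U_p .
\end{equation}
We treat the auxiliary variable $\hat U_p$ like a link lying in the mirror. The weight of a plaquette which lies in the mirror is shared equally between the two sides.

The integrand of $\Ns$ now has the form $\sum_I\Theta_n(b_I\omega)\,b_I\omega$, where $\omega$ is even and localized in the half space $n\cdot x\leq0$. If $F$ is localized there as well, we obtain
\begin{equation}\label{rp}
\Ns\,\la\Theta_n(F)\,F\ra=\int\sum_I\Big|\int b_IF\omega\,\Big|^2\geq0 .
\end{equation}
The inner integral is over the variables in the open half space, the outer one over those in the mirror. In particular $\Ns>0$, and the model is reflection positive in every mirror.

\medskip\noindent{\bf Remark:} For Wilson's operator this fails. At $p=(q+k,q-k,0,\dots,0)$ the poles of its massless propagator lie at $\cos q=2\cos k\pm(3\cos^2k-2)^{1/2}$. If $0<\cos^2k<2/3$, then $e^{2iq}$ is not real, which is incompatible with a self--adjoint transfer matrix in the direction $e_1+e_2$.

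\medskip
We next cut along four mirrors simultaneously. Let $W_j$ be the half hyperplane on which the polar angle in the $(x_1,x_2)$--plane equals $j\pi/4$. Let $C_j$ be the sector between $W_j$ and $W_{j+1}$. The normal
\[
n_j=\sin(j\pi/4)\,e_1-\cos(j\pi/4)\,e_2
\]
of $W_j$ points from $C_j$ to $C_{j-1}$. Let $R_\theta\in\Spin(d)$ be the one--parameter group covering the rotations of this plane by $\theta$. Then $n_1n_0=R_{\pi/2}$ and $R_{2\pi}=-1$. We set
\[
\Theta\doteq\Theta_{n_0},\qquad T_{2i}\doteq\Theta_{R_{i\pi/2}},\qquad T_{2i-1}\doteq T_{2i}\,\Theta .
\]
The map $T_j$ carries $C_0$ to $C_j$. It is antilinear and reverses products if $j$ is odd. Note that $T_1=\Theta_{n_1}$, and that $T_8$ is the Grassmann parity.

Let $b_I$ and $b'_J$ be the monomials in the cells of $C_0$ which (\ref{expand}) associates with $W_0$ and $W_1$. The bonds crossing $W_0$ contribute the factor $\sum_I\Theta(b_I)b_I$. At $W_1$ the outward normal is $-n_1$, and $\Theta_{-n_1}(b'_i)\,b'_i=b'_i\,\Theta_{n_1}(b'_i)$. So the factor there is $\sum_Jb'_J\,T_1(b'_J)$. Applying rotations, we find that the bonds crossing $W_j$ contribute
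\[
w_j=\sum_IT_{j-1}(b_I)\,T_j(b_I)\quad(j\mbox{ even}),\qquad
w_j=\sum_JT_{j-1}(b'_J)\,T_j(b'_J)\quad(j\mbox{ odd}).
\]
After the use of (\ref{plaq}), every other factor is localized in a closed sector. We share the weight of a plaquette equally among the closed sectors containing it. The factors assigned to $C_j$ then multiply to $T_j\omega_0$, with a fixed even element $\omega_0$.

Let $c$ denote the links in the edge $x_1=x_2=0$. Let $\xi$ be the remaining links in $W_0$, and $\eta$ the remaining links and auxiliary variables in $W_1$. The variables in the other $W_j$ are identified with these by rotations. For $F$ localized in $C_0$ we put
\[
Y_F(c;\xi,I;\eta,J)\doteq\int b_I\,F\,b'_J\,\omega_0 ,
\]
integrating over the variables in the interior of $C_0$. For fixed $c$ this is the bounded kernel of an operator $Y_F(c)$ from $L^2(\eta,J)$ to $L^2(\xi,I)$. Let $\Ms$ be the von Neumann algebra of bounded measurable functions of $c$ with values in the operators on $L^2(\xi,I)$. We equip it with the trace $\tau=\Ns^{-1}\int dc\,{\rm Tr}$ and the norms $\|Y\|_p=\tau(|Y|^p)^{1/p}$, which obey H\"older's inequality \cite{PX}.

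If $F_0,\dots,F_7$ are localized in $C_0$, we claim that
\begin{equation}\label{trace}
\la F_0\,T_1(F_1)\cdots T_7(F_7)\ra=\tau\big(Y_{F_0}Y_{F_1}^*Y_{F_2}Y_{F_3}^*\cdots Y_{F_6}Y_{F_7}^*\big).
\end{equation}
Indeed, the $w_j$ are even, so we may write the integrand in the order $F_0\,w_1\,T_1(F_1)\,w_2\cdots T_7(F_7)\,w_8$. Upon expansion, each term ends with a factor $T_8(b_I)=(-1)^{|I|}b_I$. Only even terms contribute to the integral. Moving $b_I$ to the front therefore produces a second sign $(-1)^{|I|}$, which cancels the first. What remains is a product of eight factors of the form $T_j(b_IF_jb'_J\omega_0)$, with matching indices in adjacent sectors. Their integrals are the kernels $Y_{F_j}$ for even $j$ and the conjugate kernels for odd $j$. This proves (\ref{trace}).

For $F$ localized in the half space $x_2\geq0$ we define $\Psi(F)\in L^2(\Ms,\tau)$ by the kernel
\[
\Psi(F)(c;\xi,I;\xi',I')\doteq\int b_I\,F\,T_3(b_{I'})\;w_1w_2w_3\prod_{j=0}^3T_j\omega_0 ,
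\]
where $\xi'$ are the links in $W_4$ and the integral is over the variables in $x_2>0$. The preceding computation shows that
\begin{equation}\label{four}
\Psi\big(F_0\,T_1(F_1)\,T_2(F_2)\,T_3(F_3)\big)=Y_{F_0}Y_{F_1}^*Y_{F_2}Y_{F_3}^* .
\end{equation}
Moreover, $T_4(b_{I'})=(-1)^{|I'|}\,\Theta T_3(b_{I'})$. If this factor is moved to the front of $\Theta(F')\,w_0\,F\,w_4$, the signs cancel once more, and we obtain
\begin{equation}\label{scalar}
\la\Theta(F')\,F\ra=\tau\big(\Psi(F')^*\,\Psi(F)\big).
\end{equation}
Finally, let $Y_1=au$ be the polar decomposition of the operator belonging to $F=1$, where $a=(Y_1Y_1^*)^{1/2}$. Thus $a^2$ is the corner transfer matrix of a quadrant. Putting $Z_F\doteq Y_Fu^*\in\Ms$, we have $Y_FY_1^*=Z_Fa$, $Z_1=a$ and $\|Z_F\|_8\leq\|Y_F\|_8$. The next proposition collects the properties of the model which will be needed.

\begin{prop}\label{ctm}
The expectation (\ref{model}) is reflection positive in every mirror. For the mirror $x_2=0$ its scalar product is given by (\ref{scalar}). If $F,F'$ are localized in $C_0$, then
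\begin{gather}
\Psi\big(F\,T_3(F')\big)=Z_F\,a^2Z_{F'}^*,\qquad \Psi(T_2F)=a^2Z_F\,a,\qquad Z_1=a,\label{factor}\\
\|Z_F\|_8^8\leq\la F\,T_1(F)\cdots T_7(F)\ra .\label{eight}
\end{gather}
\end{prop}

\section{Analyticity of continuum limits}

Consider a sequence of models (\ref{model}), labelled by $k$, with arbitrary couplings. Their lattice spacings and sizes satisfy $\varepsilon_k\to0$ and $\varepsilon_kL_k\to\infty$.

A {\it field} is specified by two pieces of data. The first is a continuous representation $\pi$ of $\Pin(d)$ on a finite dimensional Hilbert space $\Vs$, unitary on $\Spin(d)$ and antiunitary on its complement, with $\pi(-1)=\pm1$. The second is a family of observables $O_k(f,x)$, linear in $f\in\Vs$ and localized within a fixed number of lattice steps of the site $x$, such that
\[
\Theta_g\,O_k(f,x)=O_k(\pi(g)f,gx),\qquad g\in\widetilde B .
\]
Thus only covariance under the lattice group is required. Real renormalization factors and the subtraction of expectation values are included in $O_k$. We denote by $\ell$ the norm of the generator of $\theta\mapsto\pi(R_\theta)$.

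The quark bilinears $\sum_A\pb_AM\psi_A$, summed over the cells at $x$, are fields in this sense. By (\ref{bilinear}) one has $\pi(n)M=\gamma(n)M^*\gamma(n)$, hence $\ell\leq1$. The action density is the sum of $\re{\rm tr}\,U_p$ over the plaquettes with corner $x$; here $\Vs=\CC$ and $\pi(n)f=\bar f$. For the clover form of the topological charge density in $d=4$ one takes $\pi(n)f=-\bar f$. Both have $\ell=0$.

We fix a family of fields. A {\it configuration} is a sequence $X=((f_1,x_1),\dots,(f_N,x_N))$, where the points $x_j\in\RR^d$ are distinct and each $f_j$ belongs to one of the spaces $\Vs$. The group $\Spin(d)$ acts on the $f_j$ and the $x_j$ simultaneously. The configuration $\Theta_nX$ is obtained by applying $n$ and reversing the order.

\medskip\noindent{\bf Definition:} A function $S$ of configurations is a {\it continuum limit} if the following conditions hold.
\begin{enumerate}
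\item[(a)] $\la O_k(f_1,x_{1,k})\cdots O_k(f_N,x_{N,k})\ra_k\to S(X)$ whenever $\varepsilon_kx_{j,k}\to x_j$ for all $j$.
\item[(b)] $S$ is translation invariant.
\item[(c)] For fixed $f_1,\dots,f_N$ and $\delta>0$, $S$ is bounded on the configurations whose points have mutual distances at least $\delta$.
\end{enumerate}

Condition (a) implies that $S$ is continuous. It is multilinear in the $f_j$, changes at most by a sign under permutations, and is invariant under $\widetilde B\cap\Spin(d)$. By (\ref{rp}), the kernel $S(\Theta_nX,X')$ is positive definite on the configurations in $n\cdot x<0$. The construction of Osterwalder and Schrader \cite{OS} therefore yields a Hilbert space for every mirror. By (b) and (c), the translations parallel to the mirror act on it as a continuous unitary group. The normal translations act as a continuous semigroup of self--adjoint contractions.

For the mirror $x_2=0$ we realize this space inside a larger one. Fix a free ultrafilter on the set of indices $k$, and let $\Hs$ be the corresponding ultraproduct of the Hilbert spaces $L^2(\Ms_k,\tau_k)$. Put
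\[
F_k(X)\doteq O_k(f_1,[x_1/\varepsilon_k])\cdots O_k(f_N,[x_N/\varepsilon_k]),
\]
where the bracket rounds each coordinate towards zero; this operation commutes with $B$. For $X$ in $x_2>0$ let $\Psi(X)\in\Hs$ be the class of the sequence $\Psi(F_k(X))$, and let $\Omega\doteq\Psi(\emptyset)$. By (\ref{scalar}),
\[
\big(\Psi(X),\Psi(X')\big)=S(\Theta X,X'),\qquad \big(\Omega,\Psi(X)\big)=S(X).
\]
On the closed span of these vectors there are commuting self--adjoint operators $H\geq0$ and $P_\mu$, $\mu\neq2$, such that
\[
\Psi(X+y)=\exp\Big(-y_2H+i\sum_{\mu\neq2}y_\mu P_\mu\Big)\Psi(X),\qquad y_2\geq0 .
\]

We shall use two classical cases of the cross theorem for separately holomorphic functions, cf.\ \cite{JP}.
\begin{enumerate}
\item[(A)] (Malgrange--Zerner) Suppose a continuous function of $u,v>0$ extends holomorphically to the right half plane in either variable while the other is kept fixed, with a uniform bound. Then it extends holomorphically, with the same bound, to the domain $|\arg u|+|\arg v|<\pi/2$.
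\item[(B)] (Bernstein) Suppose a continuous function on a product of intervals extends holomorphically in each variable separately to a fixed complex neighbourhood of the respective interval, with a uniform bound. Then it is real analytic.
\end{enumerate}

\begin{lemma}\label{cone}
One has $|P_\mu|\leq H$ for all $\mu\neq2$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the joint spectral measure of $(H,P_\mu)$ in a vector $\Psi(X)$, and let $n_\pm=(e_2\pm e_\mu)/\sqrt2$. Choose $t_0$ so large that $\Theta X$ and $X+t_0e_2$ are strictly separated by a hyperplane normal to $n_+$, and also by one normal to $n_-$. The function
\[
(u,v)\mapsto S(\Theta X,\,X+t_0e_2+un_++vn_-)
\]
is then a matrix element in the Hilbert space of the mirror $n_+^\perp$. There $u$ is the parameter of the contraction semigroup and $v$ that of a unitary group. For the mirror $n_-^\perp$ the roles are exchanged. So (A) applies.

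Put $u=(t+b)/\sqrt2$ and $v=(t-b)/\sqrt2$ with $t>0$. The condition in (A) holds for all complex $b$ with $|b|<t$. Hence $b\mapsto\int e^{-(t_0+t)E+ibp}\,d\varrho(E,p)$ extends holomorphically to this disc, with a bound $C$ independent of $t$. Its Taylor coefficients are the moments of a positive measure, so
\[
\int e^{-(t_0+t)E}\cosh(\lambda tp)\,d\varrho(E,p)\leq C,\qquad0<\lambda<1 .
\]
Letting $t\to\infty$ and then $\lambda\to1$, we find $|p|\leq E$ on the support of $\varrho$.
\end{proof}

We call a configuration {\it ordered} if the second coordinates of its points are strictly increasing. Near such a configuration we use the differences $x_{j+1}-x_j$ as variables. A change of one component of one difference is a rigid translation of the points $x_{j+1},\dots,x_N$. As a function of this component, $S$ has the form $(\Psi_1,e^{-tH+ibP_\mu}\Psi_2)$, with $t$ bounded below by some $\delta>0$. The norms of $\Psi_1$ and $\Psi_2$ are locally bounded, since $S$ is continuous. By Lemma~\ref{cone}, this expression is bounded and holomorphic in $t$ for $\re t>0$, and in $b$ for $|{\rm Im}\,b|<\delta$. So $S$ is real analytic on the ordered configurations, by (B).

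If $X$ and $X'$ are ordered and lie in $x_2>0$, then $(\Theta X,X')$ is ordered too. Thus the kernel $(\Psi(X),\Psi(X'))$ is real analytic. It follows that the difference quotients of $\Psi$ converge in norm. The squared norms of the derivatives of $\Psi$ are derivatives of the kernel on the diagonal, and so they obey Cauchy estimates. We have arrived at the following result.

\begin{prop}\label{analytic}
For fixed $f_1,\dots,f_N$, the vector $\Psi(X)$ is a real analytic function on the convex set of ordered configurations in $x_2>0$.
\end{prop}

\section{Modular action and Euclidean covariance}

We add to the operator $a_k$ of Proposition~\ref{ctm} an injective positive element of $\Ms_k$ of $8$--norm at most $1/k$, and denote the sum again by $a_k$. If $X$ lies in the interior of $C_0$, its eight images under the $T_j$ are disjoint. By (\ref{eight}) and (a), the norms $\|Z_{F_k(X)}\|_8$ are then bounded in $k$. So, by H\"older's inequality, the relations (\ref{factor}) remain true for such observables up to errors which vanish in $\Hs$. We shall often suppress the index $k$.

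The automorphisms $\sigma_t(Y)=a^{4it/\pi}\,Y\,a^{-4it/\pi}$ form a continuous group of isometries of $L^p(\Ms_k,\tau_k)$ for $1\leq p<\infty$. Up to the scale of $t$, this is the modular group of the functional $\tau(a^8\,\cdot\,)$. On $L^2$ we write $\sigma_t=e^{itK_k}$.

For continuous functions $\varphi$ on $[-\infty,\infty]$, the sequences $\varphi(K_k)$ define a $*$--representation on $\Hs$. Let $Q$ be its spectral measure. We put $\Hs_0\doteq Q(\RR)\Hs$ and let $K\doteq\int_\RR\lambda\,dQ(\lambda)$, a self--adjoint operator on $\Hs_0$. Since $\Omega$ is represented by $a^4$, it lies in $\Hs_0$ and $K\Omega=0$.

For real $\theta\neq0$ let $\varphi_\theta(\lambda)=(1+e^{\theta\lambda})^{-1}$. We say that a pair of vectors $\Phi,\Phi'\in\Hs$ is {\it $\theta$--related} if
\[
\textstyle\int(1-\varphi_\theta)\,dQ\;\Phi=\int\varphi_\theta\,dQ\;\Phi' .
\]
This is a closed linear relation. It holds whenever the vectors have representatives with $\Phi'_k=e^{\theta K_k}\Phi_k$. For $\pm\theta>0$ and bounded intervals $\Delta$ it implies
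\begin{equation}\label{related}
Q(\{\pm\infty\})\Phi=0,\qquad Q(\{\mp\infty\})\Phi'=0,\qquad Q(\Delta)\Phi'=e^{\theta K}Q(\Delta)\Phi .
\end{equation}
Now $e^{\pi K_k/2}$ is conjugation by $a^2$, and it maps $Z_Fa^3$ to $a^2Z_Fa$. So (\ref{factor}) shows that, for $X$ in the interior of $C_0$,
\begin{equation}\label{quarter}
\Psi(X),\ \Psi(R_{\pi/2}X)\quad\mbox{are $\tfrac\pi2$--related.}
\end{equation}
Our task is to pass from the angle $\pi/2$ to arbitrary angles.

We begin with a single field. We say that it has {\it order} $\kappa$, where $\kappa>d-2$, if $S((f,x),(f',0))=o(|x|^{-\kappa})$ as $x\to0$ for all $f,f'\in\Vs$. Given $f\in\Vs$, $r>0$ and a continuous function $h$ of compact support on $\RR^{d-2}$, let
\begin{equation}\label{Phi}
\Phi(\theta)\doteq\int h(y)\,\Psi\big(\pi(R_\theta)f,\,(r\cos\theta,r\sin\theta,y)\big)\,dy,\qquad0<\theta<\pi .
\end{equation}

\begin{lemma}\label{one}
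For a field of order $\kappa$, put $\lambda=\ell+(\kappa-d+2)/2$. Then $\Phi$ extends holomorphically to the strip $0<\re\zeta<\pi$, with values in $\Hs_0$. For each bounded interval $\Delta$ there are vectors $u_m\in Q(\Delta)\Hs$ such that
\[
Q(\Delta)\Phi(\zeta)=\sum_{m\in\ZZ,\ 4|m|<\lambda}e^{4im\zeta}\,e^{\zeta K}u_m .
\]
\end{lemma}

\begin{proof}
Let $\chi(f,t)=\int h(y)\Psi(f,(0,t,y))\,dy$. The integral of $(t+|y|)^{-\kappa}$ over $\RR^{d-2}$ is a multiple of $t^{-(\kappa-d+2)}$. Hence $\|\chi(f,t)\|^2=\|f\|^2\,o(t^{-(\kappa-d+2)})$ as $t\to0$. For $\zeta=\theta+is$ and $|p|\leq E$ one has
\[
\re(-E\sin\zeta+ip\cos\zeta)=-\sin\theta\,(E\cosh s-p\sinh s)\leq-E\,e^{-|s|}\sin\theta .
\]
Put $t=re^{-|s|}\sin\theta$. In view of Lemma~\ref{cone}, the formula
\[
\Phi(\zeta)=\exp\big(-(r\sin\zeta-\delta)H+ir\cos\zeta\,P_1\big)\,\chi(\pi(R_\zeta)f,\delta),\qquad0<\delta<t,
\]
does not depend on $\delta$ and defines a holomorphic extension. It satisfies $\|\Phi(\zeta)\|\leq\|\chi(\pi(R_\zeta)f,t)\|$. Since $\|\pi(R_\zeta)\|\leq e^{\ell|s|}$, we conclude that
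\begin{equation}\label{growth}
\|\Phi(\theta+is)\|=o(e^{\lambda|s|})\quad\mbox{as }|s|\to\infty,
\end{equation}
uniformly for $\pi/4\leq\theta\leq3\pi/4$.

By (\ref{quarter}), the vectors $\Phi(\zeta),\Phi(\zeta+\pi/2)$ are $\frac\pi2$--related for real $\zeta\in(0,\pi/4)$. By the identity theorem, they are so whenever $0<\re\zeta<\pi/2$. According to (\ref{related}), each of the holomorphic functions $Q(\{\pm\infty\})\Phi(\zeta)$ vanishes on one half of the strip, hence everywhere. Furthermore, $u(\zeta)=e^{-\zeta K}Q(\Delta)\Phi(\zeta)$ satisfies $u(\zeta+\pi/2)=u(\zeta)$. So it extends to an entire function $\sum_mu_me^{4im\zeta}$. This function also obeys (\ref{growth}), because $e^{-isK}$ is unitary. Computing its Fourier coefficients at height $s$, we get $\|u_m\|\,e^{-4ms}=o(e^{\lambda|s|})$. Therefore $u_m=0$ if $4|m|\geq\lambda$.
\end{proof}

We call a field {\it regular} if it satisfies (\ref{uv}), that is, if $\ell<4$ and it has order $d+6-2\ell$. In this case $\lambda=4$, and only the term $m=0$ survives. So $Q(\Delta)\Phi'(\theta)=KQ(\Delta)\Phi(\theta)$ for every $\Delta$, the prime denoting the derivative. We let $\Delta$ increase to $\RR$ and then let $h$ tend to a Dirac measure. Since $K$ is closed and $\Psi$ is smooth, it follows that
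\begin{equation}\label{ward}
\Psi(X)\in{\rm dom}\,K,\qquad K\Psi(X)=\frac{d}{d\theta}\Psi(R_\theta X)\Big|_{\theta=0}
\end{equation}
for every configuration consisting of one regular field in $x_2>0$.

Products of fields are represented by products in $L^4$, whereas (\ref{ward}) is a statement in $L^2$. The following inequality connects the two.

\begin{lemma}\label{holder}
For $Y\in L^8$ one has $\|Ya\|_4^3\leq\|Y\|_8^2\,\|Ya^3\|_2$ and $\|aY\|_4^3\leq\|Y\|_8^2\,\|a^3Y\|_2$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{gather*}
\|Ya\|_4^4=\tau(Y^*\cdot Ya^2\cdot Y^*\cdot Ya^2)\leq\|Y\|_8^2\,\|Ya^2\|_{8/3}^2 ,\\
\|Ya^2\|_{8/3}^2=\|Ya^3\cdot aY^*\|_{4/3}\leq\|Ya^3\|_2\,\|Ya\|_4 .
\end{gather*}
This proves the first estimate. The second follows by taking adjoints.
\end{proof}

\begin{prop}\label{all}
Relation (\ref{ward}) holds for every ordered configuration of regular fields in $x_2>0$.
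\end{prop}

\begin{proof}
We argue by induction on the number of points. Suppose the statement holds for $N\geq1$ points. Let $(X,X')$ be ordered, where $X$ has $N$ points in the interior of $C_0$ and $X'$ has one point in the interior of $C_3$. For small $|\theta|$ the rotated configuration is of the same kind. Integrating (\ref{ward}) on each spectral subspace $Q(\Delta)\Hs$, we get
\begin{equation}\label{hyp}
\Psi(R_\theta X)=e^{\theta K}\Psi(X),\qquad\Psi(R_\theta X')=e^{\theta K}\Psi(X').
\end{equation}
By Proposition~\ref{ctm} there are sequences $Z_\theta$ and $Z'_\theta$, bounded in $L^8$, such that the vectors $\Psi(R_\theta X)$, $\Psi(R_\theta X')$ and $\Psi(R_\theta X,R_\theta X')$ are represented by
\[
Z_\theta a^3,\qquad a^3Z'_\theta,\qquad(Z_\theta a)(aZ'_\theta),
\]
respectively. For $\nu>0$ we introduce the smoothing maps
\[
G_\theta\doteq(\nu/\pi)^{1/2}\int e^{-\nu(t+i\theta)^2}\sigma_t\,dt .
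\]
They commute with left and right multiplication by $a$ and have norm at most $e^{\nu\theta^2}$ on every $L^p$. On $L^2$ one has $G_\theta=\exp(\theta K_k-K_k^2/4\nu)$.

We apply Lemma~\ref{holder} twice, writing $\lim_k$ for the limit along the ultrafilter. First let $Y=G_\theta Z_0-G_0Z_\theta$. For fixed $\nu$ this sequence is bounded in $L^8$, and $Ya^3$ represents the zero vector by (\ref{hyp}). Hence $\lim_k\|Ya\|_4=0$. Next let $Y=G_0Z_\theta-Z_\theta$. This sequence is bounded in $L^8$ uniformly in $\nu$. Since $\Psi(R_\theta X)\in\Hs_0$,
\[
\lim_k\|Ya^3\|_2=\big\|(e^{-K^2/4\nu}-1)\Psi(R_\theta X)\big\|\to0\quad\mbox{as }\nu\to\infty .
\]
Combining the two estimates, and arguing in the same way for $X'$, we obtain
\begin{equation}\label{L4}
\lim_{\nu\to\infty}\lim_k\Big(\|G_\theta(Z_0a)-Z_\theta a\|_4+\|G_\theta(aZ'_0)-aZ'_\theta\|_4\Big)=0
\end{equation}
for all small $\theta$, including $\theta=0$.

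For $Y\in L^4$, the function $t\mapsto\sigma_t(G_0Y)$ extends to an entire $L^4$--valued function, whose value at $t=-i\theta$ is $G_\theta Y$. As the $\sigma_t$ are multiplicative, a product of two such elements is an entire vector for $K_k$ in $L^2$. Thus
\[
e^{\theta K_k}\big(G_0(Z_0a)\;G_0(aZ'_0)\big)=G_\theta(Z_0a)\;G_\theta(aZ'_0).
\]
The classes of the two products are therefore $\theta$--related. By (\ref{L4}) and H\"older's inequality they converge, as $\nu\to\infty$, to $\Psi(X,X')$ and $\Psi(R_\theta X,R_\theta X')$. So these two vectors are $\theta$--related for all small $\theta\neq0$.

Using both signs of $\theta$ in (\ref{related}), we see that $\Psi(X,X')\in\Hs_0$. The same holds for the slightly rotated configurations. The last relation in (\ref{related}) then gives $\Psi(R_\theta X,R_\theta X')=e^{\theta K}\Psi(X,X')$, and (\ref{ward}) follows by differentiation.

We have now proved (\ref{ward}) on a nonempty open set of ordered configurations of $N+1$ points. The relation says that a certain function with values in $\Hs\oplus\Hs$ lies in the graph of $K$, which is a closed subspace. By Proposition~\ref{analytic} this function is real analytic on a connected set, so the relation holds throughout.
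\end{proof}

Since $K\Omega=0$, the proposition implies
\[
\frac d{d\theta}S(R_\theta X)\Big|_{\theta=0}=\big(\Omega,K\Psi(X)\big)=0
\]
for ordered configurations of regular fields in $x_2>0$. By permuting and translating the points, this extends to all $X$ whose points have distinct second coordinates. Suppose only that the points have distinct projections to the $(x_1,x_2)$--plane. Then $R_\theta X$ is of the former kind except at isolated values of $\theta$, so the continuous function $S(R_\theta X)$ is constant. Such $X$ are dense, hence $S(R_\theta X)=S(X)$ without restriction. Finally, the conjugates of the $R_\theta$ under $\widetilde B\cap\Spin(d)$ cover the rotations in all coordinate planes, and these generate $\Spin(d)$. This completes the proof of our main result.

\begin{theorem}\label{main}
Let $S$ be a continuum limit of the models (\ref{model}) in the sense of conditions (a) to (c). Let $X$ be any configuration of fields whose two--point functions satisfy (\ref{uv}). Then
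\[
S(gX)=S(X)\qquad\mbox{for all }g\in\Spin(d).
\]
For $d=4$ this applies to all joint correlation functions of quark bilinears with two--point functions $o(|x|^{-8})$ and of the action and topological charge densities with two--point functions $o(|x|^{-10})$.
\end{theorem}

Asymptotic freedom predicts the singularities $|x|^{-6}$ and $|x|^{-8}$ for these fields, up to powers of logarithms.

\medskip\noindent{\bf Remark:} The origin of the threshold (\ref{uv}) can be seen in the free Dirac theory of Lemma~\ref{free}. The field $\sum_\mu\gamma(e_\mu)\,\partial_\mu^3\psi$ transforms under $\widetilde B$ like a spinor, so $\ell=1/2$. Its two--point function is $O(|x|^{-(d+5)})$, which just fails to satisfy (\ref{uv}). The trace of its correlation with $\pb$ is a nonzero multiple of $\sum_\mu\partial_\mu^4$ applied to the scalar propagator, and this is not rotation invariant.

\medskip
Beyond the threshold, a lattice field may thus be a mixture of continuum fields of different spin. Baryon fields, of canonical dimension $9/2$, lie exactly on the borderline. Such mixing does not affect the spectrum, as we show next. Given a field, let $\Sigma$ be the joint spectrum of $H$ and the $P_\mu$ on the closed span of its vectors $\Psi(f,x)$. For $f\in\Vs$ there is a positive measure $\varrho_f$ such that
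\[
\big(\Psi(f,x),\Psi(f,x')\big)=\int\overline{\phi_x}\,\phi_{x'}\,d\varrho_f,\qquad\phi_x(E,p)=\exp\Big(-Ex_2+i\sum_{\mu\neq2}p_\mu x_\mu\Big).
\]
The set $\Sigma$ is the union of the supports of the $\varrho_f$, where $f$ runs through any basis of $\Vs$.

\begin{theorem}\label{spectrum}
Let $S$ be a continuum limit of the models (\ref{model}). For every field of finite order, the spectrum $\Sigma$ is invariant under the proper orthochronous Lorentz group.
\end{theorem}

\begin{proof}
Let $\Lambda_s$ be the boost $(E,p_1)\mapsto(E\cosh s-p_1\sinh s,\;p_1\cosh s-E\sinh s)$. Then $\phi_{R_{is}x}=\phi_x\circ\Lambda_s$. Fix $f$, and let $\varrho^s$ be the image under $\Lambda_s$ of the measure $\varrho_{\pi(R_{is})f}$.

Take two functions $\Phi_1,\Phi_2$ of the form (\ref{Phi}), built from the vectors $\pi(R_{-\theta_1})f$ and $\pi(R_{-\theta_2})f$, with arbitrary radii and test functions. The scalar products
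\[
\big(\Phi_1(\theta_1+is),\Phi_2(\theta_2+is)\big)
\]
are the values of the Fourier--Laplace transform of $\varrho^s$, smeared in the transverse variables, so they determine $\varrho^s$. If $Q(\Delta)$ is inserted, Lemma~\ref{one} shows that they are Laurent polynomials in $e^{4s}$ of degree less than $\lambda/2$. This property survives the limit $\Delta\uparrow\RR$.

By Lagrange interpolation there are finitely many points $s_j$, which may be chosen arbitrarily close to $0$, and functions $c_j$ such that $\varrho^s=\sum_jc_j(s)\,\varrho^{s_j}$ for all $s$ and $f$. Let $q\notin\Sigma$. If the $s_j$ are small enough, some neighbourhood of $q$ is a null set for all $\varrho^{s_j}$, hence for every $\varrho^s$. As $f$ is arbitrary and $\pi(R_{is})$ is invertible, it follows that $q\notin\Lambda_s\Sigma$. Thus $\Lambda_s\Sigma\subset\Sigma$ for all real $s$. By lattice symmetry the same holds for the boosts along the other axes, and these generate the Lorentz group.
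\end{proof}

In particular, every isolated one--particle shell in a meson, baryon or glueball channel of finite order has the form $E=(p^2+M^2)^{1/2}$. In Minkowski space, the polynomial dependence of two--point functions on the boosts and the Lorentz invariance of the spectrum are known consequences of locality \cite{BEG,BB}. Here they follow from positivity properties which hold exactly on the lattice.

The argument does not depend on the form of the terms $V_A$. So it applies equally to four--fermion interactions and to three--dimensional electrodynamics. Several questions remain open besides the existence of the limit. Condition (\ref{uv}) is too restrictive for the stress tensor, and Wilson loops are not fields in our sense. Moreover, the corner transfer matrices require boxes which are cut in two by each mirror, so limits of periodic systems are covered only if they agree with limits taken in such boxes.

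\end{document}
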